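\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\B}{\mathbf B}
\newcommand{\HH}{\mathbf H}
\newcommand{\X}{\mathbf X}
\newcommand{\I}{\mathbf I}
\newcommand{\Cau}{\mathcal C}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{\bf A distribution-free rate of convergence of spectra of sample covariance and Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a $p\times n$ matrix with independent identically distributed real entries, with $p$ and $n$ of the same order. We prove that the Kolmogorov distance between the spectral distribution function of $XX^T$ and an accompanying limit law is $O(n^{-c})$, where $c>0$ is an absolute constant. The bound holds {\it uniformly over all distributions} of the entries, and it holds for symmetric matrices as well. In particular, it gives a power rate of convergence for sparse matrices and Erd\H os--R\'enyi graphs of bounded average degree, with arbitrary weights.
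\end{abstract}

\section{Introduction}

Let $X_{jk}$, $1\le j\le p$, $1\le k\le n$, be independent real random variables with a common distribution $P$, which may depend on $n$. Put $\X=(X_{jk})$ and $y=p/n\le1$. Let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $\X\X^T$, and let
$$
F_p(x)=\frac1p\sum_{k=1}^pI_{\{\lambda_k\le x\}}.
$$
Any normalizing factor is included in $P$. We ask how well $F_p$ is approximated by a limit law when nothing is assumed about $P$.

For sums of independent identically distributed variables, this question was answered by Kolmogorov \cite{Kol}. The distribution of a sum of $n$ terms is always within uniform distance $Cn^{-1/5}$ of an infinitely divisible law. For matrices, the following laws take the place of the compound Poisson laws.

Let $\Pi$ be a finite measure on $\R$; its mass at the origin is ignored. Consider $mp\times mn$ matrices with independent entries whose distribution equals $\Pi/(mn)$ on $\R\setminus\{0\}$. As $m\to\infty$, their expected spectral distribution functions converge weakly to a limit $G_{y,\Pi}$. Symmetric matrices of order $mn$ have a limit $G_\Pi$ in the same way.

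For $\Pi$ of bounded support these limits come from weighted Poisson Galton--Watson trees; see \cite{KSV} and \cite[Sections 2 and 5]{BL}. For $\im z>0$ one has $z\int(x-z^2)^{-1}dG_{y,\Pi}(x)=\E g$, where the resolvent entries $g,\widehat g$ at a row and at a column satisfy
\begin{equation}\label{rde}
g\overset d=-\frac1{z+\sum_lw_l^2\,\widehat g_l},\qquad
\widehat g\overset d=-\frac1{z+\sum_l\widehat w_l^2\,g_l}.
\end{equation}
Here $(w_l)$ and $(\widehat w_l)$ are Poisson processes of intensities $\Pi$ and $y\Pi$, and $g_l,\widehat g_l$ are independent copies of $g,\widehat g$. The Stieltjes transform of $G_\Pi$ is $\E g$ with $y=1$ and $\widehat g\overset d=g$. By the rank inequality \cite[Theorems A.43 and A.44]{BS}, the limits exist for every finite $\Pi$ and are the uniform limits of those with truncated weights.

We write $P_a$ for the distribution of $X_{11}-a$ and call $G_{y,nP_a}$ an {\it accompanying law}.

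For entries with variance $1/n$ and light tails, $F_p$ converges to the Marchenko--Pastur law \cite{MP}, and the rate has been studied in detail. Bai \cite{Bai} obtained the first power bounds. G\"otze and Tikhomirov \cite{GT07} proved the rate $n^{-1/2}$ for $\E F_p$ under a fourth moment condition, uniformly for $y$ near $1$. For sparse matrices with $d$ nonzero entries per row on average, they stated the bound $O(d^{-1/2})$. They later reached $n^{-1}$ under an eighth moment condition \cite{GT14}. For random graphs with growing degree there are local semicircle laws; see \cite{EKYY}.

The limit laws for heavy tails were found in \cite{BAG,BDG}, and local laws for such matrices were proved in \cite{BG,ALY}. Jung \cite{Jung} proved weak convergence for general L\'evy--Khintchine ensembles.

Much less is known when $d$ stays bounded. Weak convergence was proved in \cite{KSV,BL}. Convergence of the masses of atoms is a form of L\"uck approximation; see \cite{ATV} and \cite[Theorem 3.2]{Bor}. These arguments compare neighbourhoods in the graph with a tree. This is possible only up to radius $O(\log n)$, and it does not give a power of $n$.

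For regular graphs, polynomial interpolation handles test functions on much finer scales \cite{CGTV,HH}. However, passing from smooth test functions to the Kolmogorov distance requires regularity of the limit. For Erd\H os--R\'enyi graphs the limit has an atom at every totally real algebraic integer (see \cite{Salez}). We know of no earlier power bound for the Kolmogorov distance in this regime, even for Bernoulli entries.

The letters $C$ and $c$ stand for positive absolute constants, and $C(\theta)$ for constants depending only on $\theta$. We prove the following results.

\begin{thm}\label{thm1}
Let $0<\theta\le y\le1$. For every distribution $P$ there is a real number $a$ such that
$$
\E\sup_x|F_p(x)-G_{y,nP_a}(x)|\le C(\theta)\,n^{-1/2000}.
$$
If $P$ is symmetric, one may take $a=0$.
\end{thm}

\begin{thm}\label{thm2}
Let $F_n$ be the spectral distribution function of a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent with distribution $P$. With the same number $a$,
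$$
\E\sup_x|F_n(x)-G_{nP_a}(x)|\le C\,n^{-1/2000}.
$$
\end{thm}

The essential case is that of sparse matrices.

\begin{thm}\label{thm3}
Let $0<\theta\le y\le1$ and $d\ge1$. Assume that $\Pr\{X_{11}\ne0\}\le d/n$. Then
\begin{align*}
\E\sup_x|F_p(x)-G_{y,nP}(x)|&\le C(\theta)\,d\,n^{-1/200},\\
\E\sup_x|F_n(x)-G_{nP}(x)|&\le C\,d\,n^{-1/200}.
\end{align*}
\end{thm}

If the entries are fixed weights multiplied by Bernoulli variables of mean $d/n$, the laws in Theorem \ref{thm3} are the limit laws themselves. For example, for the Erd\H os--R\'enyi graph of average degree $d$, the Galton--Watson tree predicts the number of eigenvalues in all intervals simultaneously, with expected maximal error $O(dn^{1-1/200})$. The intervals may be arbitrarily short, so this includes the multiplicity of every eigenvalue.

We have not optimized the exponents, and we do not determine the best one. It cannot exceed $1/2$, because the spectral distribution of a sparse matrix has fluctuations of order $n^{-1/2}$ \cite{BGM}.

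The proof works with the argument of the determinant, and its main estimate is uniform in $\im z>0$. We interpolate between $m$ independent copies of the matrix and one matrix that is $m$ times larger. A small number of additional complex terms force the decorrelation needed to bound the derivative. Their magnitudes must match the scales on which the resolvent is distributed. These scales are unknown and change during the interpolation. The main point is that readjusting the magnitudes costs no more than the interpolation error which made it necessary.

Several ingredients have precedents. Interpolation between sparse systems comes from \cite{GuT,FL}, and adaptive interpolation paths appear in \cite{BM}. Small perturbations that force decorrelation were used for the rank in \cite{CEG}. Exchanging a complex parameter for a Cauchy variable is the device of Lloyd \cite{Lloyd}. Holomorphic fixed point theorems were applied to resolvent equations in \cite{HRS}. The reduction to the sparse case follows Kolmogorov's scheme and uses the Lindeberg method as in \cite{Cha}.

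\section{Inequalities for distribution functions and logarithms of determinants}

Let $\Cp$ be the open upper half-plane. For $\zeta\in\Cp$, let $\Cau_\zeta$ be the Cauchy distribution with density $\frac1\pi\im\frac1{t-\zeta}$. A bounded harmonic function on $\Cp$ is the $\Cau_\zeta$-average of its boundary values. Moreover,
\begin{equation}\label{cauchy}
\Cau_\zeta*\Cau_{\zeta'}=\Cau_{\zeta+\zeta'},\qquad \arg\zeta=\pi\,\Cau_\zeta((-\infty,0)).
\end{equation}
For a distribution function $F$ put $F^\eta=F*\Cau_{i\eta}$.

We call a complex symmetric matrix $\B$ {\it dissipative} if $\im\B$ is negative definite. Let $\log\det\B$ be the sum of the principal logarithms of its eigenvalues. This is a holomorphic function of $\B$, and we denote its imaginary part by $\arg\det\B$.

If $u\ne0$ is a real vector, then $u^T\B^{-1}u\in\Cp$. Hence, for $\im t\le0$,
\begin{equation}\label{rankone}
\log\det(\B+tuu^T)-\log\det\B=\log(1+t\,u^T\B^{-1}u),
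\end{equation}
with the principal branch on the right. Such a term changes $\arg\det$ by at most $\pi$. If $\HH$ is real symmetric of order $q$, with spectral distribution function $F$, then
\begin{equation}\label{count}
\arg\det(\HH-(x+i\eta)\I)=-\pi q\,F^\eta(x).
\end{equation}

The first lemma is a version of the smoothing inequality of \cite{Bai}.

\begin{lem}\label{smooth}
For distribution functions $F,G$ and $\eta>0$,
$$
\sup_x|F(x)-G(x)|\le2\sup_x|F^\eta(x)-G^\eta(x)|+9\sup_x\big(G(x+\eta)-G(x)\big).
$$
\end{lem}

\begin{proof}
Denote the three suprema by $\Delta$, $\Delta'$ and $\omega$. By monotonicity, for every $\varepsilon>0$ there is an interval of length $6\eta$ on which $F-G$, or $G-F$, is at least $\Delta-6\omega-\varepsilon$. Since $\Cau_{i\eta}([-3\eta,3\eta])\ge3/4$, evaluation at its midpoint gives $\Delta'\ge\frac34(\Delta-6\omega-\varepsilon)-\frac14\Delta$.
\end{proof}

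The next inequality will bound the cost of readjustment. It uses derivatives at two points only, and it does not depend on the distance between them.

\begin{lem}\label{twopoint}
Let $f$ be holomorphic on $\Cp^M$. Assume that
\begin{equation}\label{class}
\partial_rf(\xi)=\frac1{\xi_r+t_r(\xi)},\qquad t_r(\xi)\in\Cp,\qquad r=1,\dots,M.
\end{equation}
For $h\in(0,\infty)^M$ put $J_r(h)=ih_r\,\partial_rf(ih)$. Suppose that $|\im J_r(h)|\le\rho$ and $|\im J_r(h')|\le\rho$ for all $r$, where $\rho>0$. Then
$$
|\im f(ih)-\im f(ih')|\le C\sum_{r=1}^M|\re J_r(h)-\re J_r(h')|+CM\rho.
$$
\end{lem}

\begin{proof}
Put $\phi(t)=(t+i\varepsilon)/(1-i\varepsilon t)$. The function
$$
f(\phi(\xi_1),\dots,\phi(\xi_M))+\sum_r\log(1-i\varepsilon\xi_r)
$$
satisfies (\ref{class}) with $t_r$ replaced by $\phi(t_r(\phi(\xi_1),\dots,\phi(\xi_M)))$. It tends to $f$ locally uniformly as $\varepsilon\downarrow0$. We may therefore assume that all $t_r$ take values in a closed disc contained in $\Cp$. For a given disc this property is preserved by convex combinations of functions $f$, because $t\mapsto1/(\xi_r+t)$ maps the disc onto a disc.

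The map $t\mapsto ih_r/(ih_r+t)$ sends $\Cp$ onto $\{|\zeta-\frac12|<\frac12\}$. Thus $0<\re J_r<1$, and we may assume that $\rho\le1$. Choose $\zeta_r\in\Cp$ with
$$
\frac{ih_r}{ih_r+\zeta_r}=\frac12-\frac{i\,\im J_r(h)}{4\rho},
$$
and put
$$
f_0(\xi)=\frac{f(\xi)+4\rho\sum_r\log(\xi_r+\zeta_r)}{1+4\rho},\qquad
\kappa_{0,r}=\frac{\re J_r(h)+2\rho}{1+4\rho}\in(0,1).
$$
Define $f_1$ and $\kappa_{1,r}$ in the same way from $h'$. Let $f_s$ and $\kappa_{s,r}$, $0\le s\le1$, be the linear interpolations. The corresponding functions $t_{s,r}$ take values in one closed disc in $\Cp$.

Consider the system $\xi_r\partial_rf_s(\xi)=\kappa_{s,r}$. It is equivalent to
$$
\xi_r=\frac{\kappa_{s,r}}{1-\kappa_{s,r}}\,t_{s,r}(\xi),\qquad r=1,\dots,M.
$$
The right side maps $\Cp^M$ holomorphically into a compact subset of itself. By the Earle--Hamilton theorem \cite{EH}, such a map is a strict contraction in the Carath\'eodory metric. It has a unique fixed point $\xi(s)$, at which its differential has spectral radius less than one. By the implicit function theorem, $\xi(s)$ is smooth. By construction, $\xi(0)=ih$ and $\xi(1)=ih'$.

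Put $\Lambda(s)=f_s(\xi(s))-\sum_r\kappa_{s,r}\log(\xi_r(s)/i)$. The terms containing $\xi'(s)$ cancel in the derivative, so
$$
\Lambda'(s)=(f_1-f_0)(\xi(s))-\sum_r(\kappa_{1,r}-\kappa_{0,r})\log(\xi_r(s)/i).
$$
Hence $|\im\Lambda'|\le4\pi M\rho+\frac\pi2\sum_r|\kappa_{1,r}-\kappa_{0,r}|$. Finally, $(1+4\rho)\im\Lambda(0)$ is within $4\pi M\rho$ of $\im f(ih)$, and $(1+4\rho)\im\Lambda(1)$ is within $4\pi M\rho$ of $\im f(ih')$.
\end{proof}

We shall use three standard facts about a Poisson process $\omega$ with finite intensity measure $\lambda$; see \cite[Chapters 4, 18 and 19]{LP}. Write $D_xf=f(\omega+\delta_x)-f(\omega)$. The Mecke formula and the Poincar\'e inequality are
$$
\E\sum_{x\in\omega}f(x,\omega-\delta_x)=\int\E f(x,\omega)\,\lambda(dx),\qquad
\Var f\le\int\E|D_xf|^2\,\lambda(dx).
$$
The third fact is that, when $D_xf$ is bounded, the derivative of $\E f$ with respect to $\lambda$ in a direction $\lambda'$ is $\int\E D_xf\,\lambda'(dx)$.

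\section{The main Lemma}

Let $u$ and $v$ be independent, bounded, nonzero random vectors in $\R^q$, and let $N>0$. We call the $m$ summands of $\R^q\oplus\dots\oplus\R^q$ {\it blocks}. Let $\HH_m$ be the sum of a Poisson number, with mean $mN$, of independent terms $uv^T+vu^T$. In each term, $u$ and $v$ are placed in independent uniformly chosen blocks.

\begin{lem}\label{main}
There is an absolute constant $C$ such that, for every $z\in\Cp$,
$$
\limsup_{m\to\infty}\Big|\frac1m\E\arg\det(\HH_m-z\I)-\E\arg\det(\HH_1-z\I)\Big|\le CN^{1-1/200}.
$$
\end{lem}

By (\ref{rankone}), the left side is at most $CN$. We may therefore assume that $N$ exceeds a large absolute constant. Fix $z$, and put
$$
\eta=\im z,\qquad M=\lfloor N^{1/100}\rfloor,\qquad L=M^2,\qquad K=N/M.
$$

An {\it edge with parameter} $\sigma\in\Cp\cup\{0\}$ is a term
$$
-uu^T-vv^T+\frac{(u+v)(u+v)^T}{1+\sigma}.
$$
For $\sigma=0$ it equals $uv^T+vu^T$. The edge is {\it inner} if $u$ and $v$ are placed in the same uniform block. It is {\it outer} if they are placed in independent uniform blocks.

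For $s\in[0,1]$ and $\xi\in\Cp^M$, let $\B_m$ be the sum of $-z\I$ and the following independent Poisson families:
\begin{enumerate}
\item[(a)] inner edges with $\sigma=0$, with mean number $(1-s)mN$;
\item[(b)] outer edges with $\sigma=0$, with mean number $smN$;
\item[(c)] outer edges with $\sigma=2^j\xi_r$, with mean number $mK$, where the label $(r,j)$ is uniform on $\{1,\dots,M\}\times\{-L,\dots,L\}$;
\item[(d)] {\it stubs} $-uu^T$ and $-vv^T$ in uniform blocks, with mean number $mK$ of each kind.
\end{enumerate}
Then $\im\B_m\le-\eta\I$. Put
$$
\Phi_m(s,\xi)=\frac1m\E\log\det\B_m+K\,\E\log(1+2^j\xi_r),
$$
where the last expectation is over the label. Removing (c) and (d) and using (\ref{rankone}), we get, for every $\xi$,
\begin{equation}\label{ends}
\begin{split}
&|\im\Phi_m(0,\xi)-\E\arg\det(\HH_1-z\I)|\le6\pi K,\\
&|\im\Phi_m(1,\xi)-m^{-1}\E\arg\det(\HH_m-z\I)|\le6\pi K.
\end{split}
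\end{equation}

For a dissipative matrix $\B$ and a real vector $u$ write
$$
\br u_{\B}=u^T(\B-uu^T)^{-1}u.
$$
A {\it $u$-load of value $\gamma$}, where $\im\gamma\ge0$ and $\gamma\ne0$, is a term $(\gamma^{-1}-1)uu^T$ with an independent copy of $u$. We define $v$-loads in the same way. Unless stated otherwise, $u$ and $v$ below denote new copies, independent of the matrix.

The next lemma is qualitative. It is applied with $z,s,\xi$ and the distributions of $u,v$ fixed.

\begin{lem}\label{limit}
As $m\to\infty$, the restriction of $\B_m^{-1}$ to two distinct blocks converges in distribution to the direct sum of two independent copies of $\B^{-1}$. The $q\times q$ matrix $\B$ is the sum of $-z\I$, the inner edges and stubs of one block, and independent Poisson families of $u$-loads and $v$-loads. Each of these two families has mean number $sN+K$.

The values of the $u$-loads are distributed as $1+\sigma+\beta_0$, and those of the $v$-loads as $1+\sigma+\alpha_0$. Here $\sigma$ is the parameter of a random outer edge, $\alpha_0\overset d=\br u_{\B}$, $\beta_0\overset d=\br v_{\B}$, and these three variables are independent.
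\end{lem}

\begin{proof}
Regard the blocks as the vertices of a graph formed by the outer edges. Neighbourhoods of fixed radius of finitely many distinct blocks, with the terms they carry, converge in total variation to those of independent Poisson Galton--Watson trees.

Next we approximate the resolvent by a local function. Delete all terms meeting a block that is met by more than $R$ terms. The expected rank of the change is at most $\varepsilon_Rm$, where $\varepsilon_R\to0$ as $R\to\infty$. The expected squared Hilbert--Schmidt norm of the change in the resolvent is thus at most $4\varepsilon_Rm\eta^{-2}$.

The remaining matrix $\B'$ has norm bounded independently of $m$. So $\|\I-it\B'\|\le1-t\eta/2$ for a small fixed $t>0$, and the Neumann series approximates its inverse uniformly by polynomials. Since the blocks are exchangeable, the restriction of $\B_m^{-1}$ to finitely many blocks converges in distribution to a block diagonal matrix with independent, identically distributed blocks.

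Let $\alpha_0,\beta_0$ be the limits of $\br u_{\B_m},\br v_{\B_m}$ for a new outer edge. They lie in $\Cp$, since
\begin{equation}\label{tight}
|\br u_{\B_m}|\le\frac{\|u\|^2}\eta,\qquad
\im\br u_{\B_m}\ge\eta\|(\B_m-uu^T)^{-1}u\|^2\ge\frac{\eta\|u\|^4}{\|(\B_m-uu^T)u\|^2},
\end{equation}
and likewise for $v$.

Now remove the first block and all terms meeting it. This does not change the local limit. The other ends of the removed outer edges lie in independent uniform blocks. We eliminate these ends by the Schur complement formula. In the limit, eliminating the $v$-end of an edge leaves the term $-uu^T+(1+\sigma+\beta_0)^{-1}uu^T$, with independent copies of $\beta_0$ for different edges. The $u$-ends are treated in the same way.
\end{proof}

Put $T=1+\alpha_0+\beta_0$, and define $\alpha,\beta,\tau$ by
$$
\begin{pmatrix}\alpha&\tau\\ \tau&\beta\end{pmatrix}=(u\ v)^T(\B-uu^T-vv^T)^{-1}(u\ v).
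$$
We differentiate $\Phi_m$ in $\xi_r$ by the Mecke formula. Its derivative in $s$ is $N$ times the difference between the mean effects of a new outer edge and a new inner edge. In both computations we add the three terms of an edge one at a time and apply (\ref{rankone}).

These derivatives are bounded uniformly in $m$ and $s$, locally uniformly in $\xi$. By Lemma \ref{limit}, $\Phi_m(s,\xi)-\Phi_m(0,(i,\dots,i))$ therefore converges to a function $\Phi(s,\xi)$, holomorphic in $\xi$, with
\begin{align}
\partial_r\Phi(s,\xi)&=\frac KM\,\E\frac1{\xi_r+2^{-j}T},\label{dxi}\\
\im\Phi(s',\xi)-\im\Phi(s,\xi)&=N\int_s^{s'}\delta(t,\xi)\,dt.\label{ds}
\end{align}
Here $j$ is uniform on $\{-L,\dots,L\}$ and independent of $T$, and $\delta=\delta_1+\delta_2+\delta_3$, where
\begin{align*}
\delta_1&=\E\arg(1-v^T\B^{-1}v)-\E\arg(1-v^T(\B-uu^T)^{-1}v),\\
\delta_2&=\E\arg T-\E\arg(1+\alpha+\beta),\\
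\delta_3&=\E\arg(1+\alpha+\beta)-\E\arg(1+\alpha+\beta+2\tau).
\end{align*}

Let $W$ be a real random variable with conditional distribution $\Cau_T$. We may replace $T$ by $W$ in (\ref{dxi}). For $\xi=ih$, $h\in(0,\infty)^M$, put $J_r=\frac MK\,ih_r\,\partial_r\Phi(s,ih)$. Then
\begin{equation}\label{Q}
\begin{split}
Q_r(s,h):=\re J_r&=\E\frac{h_r^2}{h_r^2+4^{-j}W^2},\\
|\im J_r|&\le\E\frac{2^{-j}h_r|W|}{h_r^2+4^{-j}W^2}\le\frac CL.
\end{split}
\end{equation}
The last bound follows by summing two geometric series in $j$. We say that $h$ is {\it balanced at $s$} if
\begin{equation}\label{balanced}
\sum_{r=1}^M\Big|Q_r(s,h)-\frac r{M+1}\Big|\le\frac1{M+1}.
\end{equation}
The following estimate is proved in Section 4.

\begin{lem}\label{delta}
Let $h$ be balanced at $s$, and let $|\xi_r-ih_r|\le h_r/2$ for all $r$. Then $|\delta(s,\xi)|\le CM^{-1/2}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{main}]
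First we show that for every $s$ there is an $h$ for which the sum in (\ref{balanced}) vanishes. If $\xi=ih$, then $|1+\sigma|\ge1$ for all edges. By (\ref{tight}), $T$ is tight in $\Cp$, uniformly in $h$. So $Q_r\to0$ as $h_r\to0$ and $Q_r\to1$ as $h_r\to\infty$, uniformly in the other coordinates. The Poincar\'e--Miranda theorem gives the required $h$.

Next, suppose that $|\delta(t,\xi)|\le\varepsilon$ for $s\le t\le s'$ and all $\xi$ with $|\xi_r-ih_r|\le h_r/2$. Restrict $\Phi(s',\cdot)-\Phi(s,\cdot)$ to the disc $\xi_r=ih_r+\zeta e^{i\vartheta_r}h_r/2$, $|\zeta|<1$. By (\ref{ds}), its imaginary part is bounded by $N\varepsilon(s'-s)$. Its derivative at $\zeta=0$ is therefore at most $CN\varepsilon(s'-s)$ in modulus. A suitable choice of the phases $\vartheta_r$ gives
\begin{equation}\label{drift}
\frac KM\sum_{r=1}^M|Q_r(s',h)-Q_r(s,h)|\le CN\varepsilon(s'-s).
\end{equation}
Since $|\delta|\le C$ always, the functions $Q_r$ are continuous in $s$.

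Put $s_0=0$. Given $s_l<1$, choose $h^{(l)}$ so that the sum in (\ref{balanced}) vanishes at $s_l$. Let $s_{l+1}$ be the first later time at which this sum, with $h=h^{(l)}$, equals $1/(M+1)$. If there is no such time, put $s_{l+1}=1$. Lemma \ref{delta} applies on $[s_l,s_{l+1}]$ and gives
\begin{equation}\label{step}
|\im\Phi(s_{l+1},ih^{(l)})-\im\Phi(s_l,ih^{(l)})|\le CNM^{-1/2}(s_{l+1}-s_l).
\end{equation}
If $s_{l+1}<1$, then (\ref{drift}) also gives
\begin{equation}\label{length}
KM^{-2}\le CNM^{-1/2}(s_{l+1}-s_l).
\end{equation}
Hence the procedure reaches $s=1$ in finitely many steps.

By (\ref{dxi}), the function $f=\frac MK\Phi(s_{l+1},\cdot)$ satisfies (\ref{class}), because $\{1/(\xi_r+t):t\in\Cp\}$ is an open disc. Apply Lemma \ref{twopoint} with $\rho=C/L$, and then use (\ref{length}). We obtain
\begin{align*}
|\im\Phi(s_{l+1},ih^{(l+1)})-\im\Phi(s_{l+1},ih^{(l)})|&\le\frac{CK}M\Big(\frac1M+\frac ML\Big)\\
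&\le CNM^{-1/2}(s_{l+1}-s_l).
\end{align*}
These bounds and the bounds (\ref{step}) add up to at most $CNM^{-1/2}$. Together with (\ref{ends}), this proves the lemma.
\end{proof}

\section{Bounds for $\delta(s,\xi)$}

Throughout this section $s,h,\xi$ are as in Lemma \ref{delta}.

Given $\alpha_0,\beta_0$, choose independent real variables $U_0,V_0$ such that $U_0$ has distribution $\Cau_{\alpha_0}$ and $-1-V_0$ has distribution $\Cau_{\beta_0}$. Let $\mu$ and $\nu$ be the distributions of $U_0$ and $V_0$. These variables are independent and have densities, and $W\overset d=U_0-V_0$.

Let $\mathcal S$ be the set of integer powers of $2$ in $\bigcup_r[2^{-L}h_r,2^Lh_r]$. It has at most $3M^3$ elements.

\begin{lem}\label{gaps}
If $\ell'<\ell$ are consecutive elements of $\mathcal S\cup\{0,\infty\}$, then
$$
\Pr\{2\ell'<|W|\le\ell\}\le C/M.
$$
\end{lem}

\begin{proof}
We may assume that $2\ell'<\ell$. Then the interval $(2^{1-L}\ell',\ell)$ contains no $h_r$.

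First let $\xi=ih$. Let $Y>0$ be an independent variable with $\Pr\{Y\le t\}=t^2/(1+t^2)$. By (\ref{Q}), $Q_r=\Pr\{2^{-j}Y|W|\le h_r\}$. By (\ref{balanced}), the variable $2^{-j}Y|W|$ falls in any interval free of the points $h_r$ with probability at most $3/(M+1)$. The event $\{j\ge1,\ 1\le Y<2\}$ is independent of $W$ and has probability at least $1/10$. On this event, $2\ell'<|W|\le\ell$ implies $2^{-j}Y|W|\in(2^{1-L}\ell',\ell)$. This proves the claim for $\xi=ih$.

For a fixed Borel set $E$, the probability $\Pr\{W\in E\}$ is the limit of $\E\Cau_{T_m}(E)$, where $T_m=1+\br u_{\B_m}+\br v_{\B_m}$ for a new outer edge. The variable $T_m$ is holomorphic in $\xi$. Thus these expectations are nonnegative harmonic functions on the disc $ih+\zeta(\xi-ih)$, $|\zeta|<2$. By Harnack's inequality, their values at $\xi$ are at most three times their values at $ih$.
\end{proof}

For $\ell\in\mathcal S$ consider the grid $t+\ell\mathbb Z$, with a shift $t$ common to all $\ell$. Let $E_\ell$ be the set of points within distance $M^{-4}\ell$ of this grid. Averaging over $t\in[0,\max\mathcal S]$, we find a shift with
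\begin{equation}\label{boundary}
\sum_{\ell\in\mathcal S}(\mu+\nu)(E_\ell)\le12/M.
\end{equation}
Let $\mathcal I$ be the family of half-open intervals $I$ of these grids for which
$$
\mu(5I)\ge1/M\qquad\text{and}\qquad\nu(5I)\ge1/M.
$$
Here $5I$ is the concentric interval that is five times longer. There are at most $5M$ such intervals of each length, so $|\mathcal I|\le15M^4$. Any two of them are nested or disjoint.

For $I\in\mathcal I\cup\{\R\}$, define the {\it cell} $D_I$ by removing from $I$ all members of $\mathcal I$ properly contained in $I$. The cells form a partition of $\R$.

\begin{lem}\label{cells}
We have $\sum_I\mu(D_I)\nu(D_I)\le CM^{-1/2}$.
\end{lem}

\begin{proof}
Let $\ell$ be the length of $I$, and let $\ell'$ be its predecessor in $\mathcal S\cup\{0,\infty\}$. By Lemma \ref{gaps}, the pairs $(x,x')\in D_I\times D_I$ with $|x-x'|>2\ell'$ have $\mu\otimes\nu$-measure at most $C/M$. If $\ell'=0$, the other pairs have measure zero.

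If $\ell'>0$, then for each remaining pair the grid interval $I'$ of length $\ell'$ containing $x$ is not in $\mathcal I$, and $x'\in5I'$. These pairs have measure at most
$$
\sum_{I'\notin\mathcal I}\mu(I')\nu(5I')\le\frac1M\sum_{I'}\big(\mu(I')+\nu(5I')\big)=\frac6M.
$$
Thus $\mu(D_I)\nu(D_I)\le C/M$ for every cell. It remains to use $\sum_I\sqrt{\mu(D_I)\nu(D_I)}\le1$.
\end{proof}

For $I\in\mathcal I$ with midpoint $x$ and length $\ell$, put
$$
\gamma_I=-x+i\ell,\qquad\gamma_I'=1+x+i\ell.
$$

\begin{lem}\label{replace}
The distributions of the load values in $\B$ can be changed so that $\mu,\nu,\delta_1$ and $\delta_2+\delta_3$ remain the same and the following holds. For each $I\in\mathcal I$, the matrix $\B$ contains a Poisson family of $u$-loads of value $\gamma_I$ and a Poisson family of $v$-loads of value $\gamma'_I$. These families are independent of each other and of the other terms. Each has mean number $k=cNM^{-6}$.
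\end{lem}

\begin{proof}
The quantities $\mu(E)$, $\nu(E)$, $\delta_1$ and $\E\arg(1+\alpha+\beta+2\tau)$ are expectations of bounded functions of $\B,u,v$. These functions are harmonic in each load value $\gamma\in\Cp$ and continuous up to $\R\setminus\{0\}$. So the expectations depend on the intensity measure $\lambda$ of the values of either kind of load only through the mixture $\int\Cau_\gamma\,\lambda(d\gamma)$. Here $\Cau_\gamma$ is the point mass at $\gamma$ when $\gamma$ is real. By (\ref{cauchy}), the remaining term $\E\arg T$ is determined by $\mu$ and $\nu$.

For each $\ell\in\mathcal S$ choose a label $(r,j)$ with $\ell/2<2^jh_r\le\ell$. Different lengths receive different labels. The parameter $\sigma=2^j\xi_r$ satisfies $|\sigma|\le2\ell$ and $\im\sigma\ge\ell/4$.

The $u$-loads with this label have mean number at least $K/(3M^3)$, and their normalized Cauchy mixture is $\E\Cau_{\sigma-V_0}$. If $I\in\mathcal I$ has length $\ell$ and $V_0\in5I$, comparison of the densities gives $\Cau_{\sigma-V_0}\ge c\,\Cau_{\gamma_I}$. So the normalized mixture dominates $cM^{-1}\Cau_{\gamma_I}$.

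Divide this family equally among the at most $5M$ intervals of length $\ell$. We see that the full mixture dominates $k\sum_I\Cau_{\gamma_I}$. Represent this part by loads of the values $\gamma_I$, and the remainder by real loads. For the $v$-loads, use $\E\Cau_{1+\sigma+U_0}$ and $\mu(5I)\ge1/M$ in the same way.
\end{proof}

From now on $\B$ denotes this modified matrix, and $\alpha,\beta,\tau$ are defined from it. It is a sum of $-z\I$ and Poisson terms of rank at most two, with total mean number at most $CN$. Since $N$ is large, $\sqrt N\le k\le K$.

The stubs are unchanged. Adding one stub multiplies the distribution of their Poisson process by the density $n_0/K$, where $n_0$ is the number of stubs of that kind. Hence
\begin{equation}\label{tv}
d_{TV}(\B-uu^T,\B)\le K^{-1/2},\qquad d_{TV}(\B-vv^T,\B)\le K^{-1/2},
\end{equation}
where $d_{TV}$ is the total variation distance between the distributions. In particular, $|\delta_1|\le CK^{-1/2}$.

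\begin{lem}\label{sens}
Let $\B',\B''$ be fixed dissipative matrices whose difference has rank at most $r$. Let $\mathbf A$ be the sum of a Poisson number, with mean $k_1$, of $u$-loads of value $\gamma\in\Cp$. Then
$$
\E\Big|\frac{\im\gamma}{\br u_{\B'+\mathbf A}+\gamma}-\frac{\im\gamma}{\br u_{\B''+\mathbf A}+\gamma}\Big|\le\frac{2r}{k_1}.
$$
The same holds with $v$ in place of $u$.
\end{lem}

\begin{proof}
Let $u_l$ be the vectors of the loads, and let $\mathbf Z$ have the columns $u_l\sqrt{\im\gamma}/|\gamma|$. Then $-\im(\B'+\mathbf A)\ge\mathbf Z\mathbf Z^T$. So the matrix $\mathbf S'=\mathbf Z^T(\B'+\mathbf A)^{-1}\mathbf Z$ satisfies $\im\mathbf S'\ge(\mathbf S')^*\mathbf S'$, and therefore $\|\mathbf S'\|\le1$.

Define $\mathbf S''$ in the same way. The difference $\mathbf S'-\mathbf S''$ has rank at most $r$ and norm at most $2$. Its trace norm is at most $2r$, so $\sum_l|S'_{ll}-S''_{ll}|\le2r$.

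Let $\mathbf A_l$ be $\mathbf A$ without its $l$th load. The Sherman--Morrison formula gives
$$
u_l^T(\B'+\mathbf A)^{-1}u_l=\gamma-\frac{\gamma^2}{\br{u_l}_{\B'+\mathbf A_l}+\gamma}.
$$
Substitute this, and the same identity for $\B''$, into the last sum and apply the Mecke formula.
\end{proof}

Define $U,V$ from $\alpha,\beta$ as $U_0,V_0$ were defined from $\alpha_0,\beta_0$. Let $\Gamma$ be the distribution of $(U,V)$ minus $\mu\otimes\nu$. For a Borel set $D$ put
$$
\rho(D)=\sup_E|\Gamma(D\times E)|+\sup_E|\Gamma(E\times D)|,
$$
where $E$ ranges over Borel sets. By (\ref{tv}), the distributions of $U$ and $V$ are within $K^{-1/2}$ of $\mu$ and $\nu$. So $\rho(\R)\le2K^{-1/2}$, and (\ref{boundary}) gives
\begin{equation}\label{boundary2}
\sum_{\ell\in\mathcal S}\big(\Pr\{U\in E_\ell\}+\Pr\{V\in E_\ell\}\big)\le C/M.
\end{equation}
For $I\in\mathcal I$ of length $\ell$, we shall use the conformal map
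$$
S_I(t)=1-\frac{2i\ell}{t+\gamma_I}
$$
of $\Cp$ onto the unit disc.

\begin{lem}\label{decor}
We have $\sum_I\rho(D_I)\le C/M$.
\end{lem}

\begin{proof}
Fix $I\in\mathcal I$ of length $\ell$. Choose a smooth function $\phi$, $0\le\phi\le1$, which vanishes outside $I$ and equals $1$ on $I\setminus E_\ell$. We may take $|\phi'|\le CM^4/\ell$ and $|\phi''|\le CM^8/\ell^2$. Let $f(t)=\int\phi\,d\Cau_t$ be its harmonic extension.

On the unit circle, $\phi\circ S_I^{-1}$ has second derivative at most $CM^8$. Its Fourier coefficients $c_l$ thus satisfy $\sum|l\,c_l|\le CM^8$. Consequently,
\begin{equation}\label{lip}
|f(t)-f(t')|\le\Lambda\Big|\frac\ell{t+\gamma_I}-\frac\ell{t'+\gamma_I}\Big|,\qquad\Lambda=CM^8.
\end{equation}

We first bound the variance of $\varphi(\B)=\E_uf(\br u_{\B})$, where $\E_u$ averages over $u$ only. Split the $u$-loads of value $\gamma_I$ into two independent families, with mean numbers $k_1=\frac12(k\sqrt N)^{1/2}$ and $k-k_1\ge k/2$. Let $\overline\varphi$ be the average of $\varphi$ over the first family. By Lemma \ref{sens} and (\ref{lip}), adding any other term changes $\overline\varphi$ by at most $4\Lambda/k_1$. The Poincar\'e inequality gives $\Var\overline\varphi\le CN\Lambda^2/k_1^2$.

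Let $\varphi_0$ be the value of $\varphi$ when the first family is removed. This removal has expected rank at most $k_1$. Lemma \ref{sens}, applied to the second family, gives
$$
\E|\varphi-\overline\varphi|\le2\E|\varphi-\varphi_0|\le C\Lambda k_1/k.
$$
Since $0\le\varphi\le1$, we obtain
\begin{equation}\label{var}
\Var\varphi\le\E|\varphi-\E\varphi|\le C\Lambda(\sqrt N/k)^{1/2}\le CM^{11}N^{-1/4}\le CM^{-14}.
\end{equation}

Note that $\E\varphi=\int\phi\,d\mu$. Put $f^\circ=f-\E\varphi$ and
$$
Z=\frac1K\sum_{u'}f^\circ\big((u')^T\B^{-1}u'\big),
$$
where $u'$ runs over the vectors of the $u$-stubs of $\B$. Let $u_1,u_2$ be new independent copies of $u$. Applying the Mecke formula twice, we get
\begin{align*}
\E Z^2&\le\frac1K+\E f^\circ\big(\br{u_1}_{\B-u_2u_2^T}\big)f^\circ\big(\br{u_2}_{\B-u_1u_1^T}\big)\\
&\le\frac1K+\frac{4\Lambda}k+\Var\varphi\le CM^{-14}.
\end{align*}
In the second line we used Lemma \ref{sens} to replace both subscripts by $\B$.

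Now let $\psi$ be a measurable function on $\Cp$ with $0\le\psi\le1$. We have $\alpha=\br u_{\B-vv^T}$ and $\beta=\br v_{\B-uu^T}$. By Lemma \ref{sens} and the Mecke formula,
\begin{align*}
|\E f^\circ(\alpha)\psi(\beta)|&\le\frac{2\Lambda}k+\big|\E f^\circ(\br u_{\B})\,\psi(\br v_{\B-uu^T})\big|\\
&=\frac{2\Lambda}k+|\E Z\,\psi(\br v_{\B})|\le CM^{-7}.
\end{align*}
Take $\psi(\beta)=\Pr\{V\in E\mid\beta\}$ and use (\ref{tv}). This gives
$$
\Big|\E\phi(U)I_{\{V\in E\}}-\nu(E)\int\phi\,d\mu\Big|\le CM^{-7}.
$$
The same argument, with $\gamma'_I$ in place of $\gamma_I$, applies with $U$ and $V$ exchanged.

The function $\phi$ differs from the indicator of $I$ only on $I\cap E_\ell$. Summing over $I$ and using (\ref{boundary}) and (\ref{boundary2}), we get
$$
\sum_{I\in\mathcal I}\rho(I)\le CM^4M^{-7}+C/M\le C/M.
$$
Finally, $D_I$ is obtained from $I$ by removing its maximal proper subintervals in $\mathcal I$. These are disjoint, and each member of $\mathcal I$ occurs in this way exactly once. Hence $\sum_I\rho(D_I)\le\rho(\R)+2\sum_{I\in\mathcal I}\rho(I)$.
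\end{proof}

\begin{lem}\label{diag}
The variables $U$ and $V$ lie in the same cell with probability at most $CM^{-1/2}$. Moreover, $|\delta_2|\le CM^{-1/2}$.
\end{lem}

\begin{proof}
The first claim follows from Lemmas \ref{cells} and \ref{decor}. By (\ref{cauchy}),
$$
\delta_2=-\pi\,\Gamma\{(x,x'):x<x'\}.
$$
Pairs lying in the same cell contribute at most $CM^{-1/2}$, by the first claim and Lemma \ref{cells}.

Consider two distinct cells $D_I$ and $D_{I'}$. Either $D_{I'}\cap I=\emptyset$ or $D_I\cap I'=\emptyset$. In the first case, the part of $D_I\times D_{I'}$ where $x<x'$ has the form $D_I\times E$. In the second case it has the form $E\times D_{I'}$. For each cell, unite the sets of the first form having this cell as first factor. Do the same for the sets of the second form. The total contribution of distinct cells is then at most $\sum_I\rho(D_I)\le C/M$.
\end{proof}

\begin{lem}\label{offdiag}
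We have $|\delta_3|\le CM^{-1/2}$.
\end{lem}

\begin{proof}
Put $T_1=1+\alpha+\beta$. For $I\in\mathcal I$ of length $\ell$, put $\alpha_I=\alpha+\gamma_I$ and $\beta_I=\beta+\gamma'_I$, so that $T_1=\alpha_I+\beta_I-2i\ell$. Define
$$
\chi_I=\frac{\ell\,|T_1|}{|\alpha_I\beta_I|},\qquad
\varepsilon_I=\Big(\frac\ell{|\alpha_I|}+\frac\ell{|\beta_I|}\Big)\frac{|\tau|^2}{|\alpha_I\beta_I-\tau^2|}.
$$

Adding $vv^T/\gamma'_I$ to the matrix changes $\alpha$ to $\alpha-\tau^2/\beta_I$. Adding $uu^T/\gamma_I$ changes $\beta$ to $\beta-\tau^2/\alpha_I$. The two summands of $\varepsilon_I$ are the moduli of the resulting changes in $\ell/\alpha_I$ and $\ell/\beta_I$. By Lemma \ref{sens}, $\E\varepsilon_I\le4/k$. Hence
\begin{equation}\label{eps}
\Pr\{\varepsilon_I>M^{-40}\text{ for some }I\}\le CM^{44}/k\le C/M.
\end{equation}

Next we show that
\begin{equation}\label{chi}
\Pr\{\chi_I<M^{-13}\text{ for all }I\}\le CM^{-1/2}.
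\end{equation}
Given $\alpha,\beta$, the variables $S_I(U)$ and $\overline{S_I(V)}$ are independent and have modulus one. Their means are $1-2i\ell/\alpha_I$ and $1-2i\ell/\beta_I$. Therefore
$$
\E\big(|S_I(U)-S_I(V)|^2\,\big|\,\alpha,\beta\big)=2\,\re\frac{2i\ell\,T_1}{\alpha_I\beta_I}\le4\chi_I.
$$
Suppose that $U$ and $V$ lie in different cells and outside all the sets $E_\ell$. Then some $I\in\mathcal I$ contains exactly one of them, and $|S_I(U)-S_I(V)|\ge cM^{-4}$. On the event in (\ref{chi}), this has conditional probability at most $CM^4M^8M^{-13}=C/M$. Now (\ref{chi}) follows from Lemma \ref{diag} and (\ref{boundary2}).

Outside the events in (\ref{eps}) and (\ref{chi}), there is an $I$ with $\chi_I\ge M^{-13}$ and $\varepsilon_I\le M^{-40}$. Both $\alpha_I$ and $\beta_I$ have imaginary part at least $\ell$. So $|T_1|\le|\alpha_I|+|\beta_I|$, that is, $\chi_I\le\ell/|\alpha_I|+\ell/|\beta_I|$. It follows that
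$$
\frac{|\tau|^2}{|\alpha_I\beta_I-\tau^2|}\le\frac{\varepsilon_I}{\chi_I}\le\frac12,
$$
and hence
$$
\frac{|\tau|^2}{|T_1|^2}\le\frac{2\varepsilon_I}{\chi_I}\,\frac{|\alpha_I\beta_I|}{|T_1|^2}
=\frac{2\varepsilon_I}{\chi_I^3}\,\frac{\ell^2}{|\alpha_I\beta_I|}\le\frac2M.
$$
Since $T_1$ and $T_1+2\tau$ lie in the closed upper half-plane, their arguments differ by at most $CM^{-1/2}$. On the exceptional events they differ by at most $\pi$.
\end{proof}

Lemmas \ref{replace}, \ref{diag} and \ref{offdiag}, together with $|\delta_1|\le CK^{-1/2}$, prove Lemma \ref{delta}. This completes the proof of the main Lemma.

\section{Proofs of the Theorems}

We treat both ensembles together. In the rectangular case we use the symmetrization of \cite{GT07}. Put
$$
\HH=\begin{pmatrix}\mathbf O&\X\\ \X^T&\mathbf O\end{pmatrix}.
$$
Let $F$ be the empirical distribution function of the $2p$ numbers $\pm\sqrt{\lambda_k}$, and let $G$ be the corresponding symmetrization of the limit law. Since $F_p(x^2)=2F(x)-1$ for $x\ge0$, it suffices to compare $F$ and $G$. Formula (\ref{count}) becomes
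$$
\arg\det(\HH-z\I)=-2\pi p\,F^\eta(x)+(n-p)\arg(-z),\qquad z=x+i\eta.
$$
The last term cancels in all comparisons below. In the symmetric case, $\HH$ is the matrix itself, $F=F_n$, $G$ is the limit law, and we put $p=n$ and $\theta=1$.

Resampling one row of $\X$, or one row of the upper triangle in the symmetric case, changes $F$ by at most $2/p$. By the Efron--Stein inequality, $F(x)$ and $F(x-)$ have variance at most $C/p$. Applying this at $\lceil p^{1/4}\rceil$ equally spaced quantiles of $\E F$ and using monotonicity, we get
\begin{equation}\label{fluct}
\E\sup_x|F(x)-\E F(x)|\le Cp^{-1/4}.
\end{equation}
It remains to estimate $\E F-G$.

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume that $d\le n^{1/200}$. Let $\Pi$ be the restriction of $nP$ to $\R\setminus\{0\}$, and let $d_0\le d$ be its mass. The case $d_0=0$ is trivial. By truncation and the rank inequality, we may assume that $\Pi$ has bounded support, since the estimate will not depend on this support.

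Let $w$ have distribution $\Pi/d_0$. In the rectangular case take $u=we_j$, $v=e_{p+k}$ and $N=pd_0$, with independent uniform indices $j\le p$ and $k\le n$. In the symmetric case take $u=we_j$, $v=e_k$ and $N=nd_0/2$.

The entries of $\HH_m$ that correspond to off-diagonal entries of the model are independent, up to symmetry, and compound Poisson with L\'evy measure $\Pi/(mn)$. Each can be coupled to the corresponding entry in the definition of $G$ with failure probability at most $(d/(mn))^2$. In both matrices the expected number of nonzero diagonal entries is at most $d$. So their difference has expected rank at most $Cd^2$, for every $m$.

Use this for $m=1$ and for $m\to\infty$. Lemma \ref{main} gives
$$
|\E F^\eta(x)-G^\eta(x)|\le\frac Cp\big((dn)^{1-1/200}+d^2\big)\le C(\theta)\,d\,n^{-1/200}
$$
for all $x$ and all $\eta>0$. Letting $\eta\downarrow0$ gives the same bound for $\E F-G$ at common continuity points. By right continuity it holds everywhere. Now apply (\ref{fluct}).
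\end{proof}

For general entries we need an analogue of the Kolmogorov--Rogozin inequality for the limit laws.

\begin{lem}\label{rogozin}
Let $\Pi$ have mass $d$ and be supported in $\{|w|\ge b\}$, where $b>0$. Then the corresponding law $G$ satisfies, for $\eta\ge b$,
$$
\sup_x\big(G(x+\eta)-G(x)\big)\le\frac{C\eta}{b\sqrt{\theta d}}.
$$
\end{lem}

\begin{proof}
By truncation we may assume that the weights are bounded. Put $z=x+i\eta$ and $\kappa=\eta\,\E\im g$. Then $G(x+\eta)-G(x)\le2\kappa$.

The matrices $\X\X^T$ and $\X^T\X$ have the same nonzero eigenvalues. In the limit this gives $\E\widehat g=y\E g-(1-y)/z$, so $\eta\,\E\im\widehat g\ge\theta\kappa$. By (\ref{rde}),
$$
\eta\,\im g\le\frac1{1+\Sigma},\qquad\Sigma=\frac{b^2}{\eta^2}\sum_l\eta\,\im\widehat g_l.
$$
The variable $\Sigma$ is a compound Poisson sum with terms in $[0,1]$. Hence $\Var\Sigma\le\E\Sigma$, and Chebyshev's inequality gives
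$$
\kappa\le\frac2{\E\Sigma}+\Pr\{\Sigma\le\tfrac12\E\Sigma\}\le\frac6{\E\Sigma}\le\frac{6\eta^2}{b^2d\,\theta\kappa}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Put $d=n^{1/250}$; we may assume that $n$ is large. Subtracting a constant from all entries changes $F$ by at most $C/p$.

If $\Pr\{X_{11}=a\}\ge1-d/n$ for some $a$, then Theorem \ref{thm3}, applied to $P_a$, gives the bound $C(\theta)n^{-1/1000}$. For symmetric $P$, such an atom can only be at $a=0$.

Otherwise consider
$$
\kappa(b)=\min_a\E\min\{1,(X_{11}-a)^2/b^2\}.
$$
This function is continuous, because $\kappa(b)$ is nonincreasing and $b^2\kappa(b)$ is nondecreasing. It tends to $0$ as $b\to\infty$. As $b\to0$ it tends to $1-\max_a\Pr\{X_{11}=a\}$, which exceeds $d/n$. Choose $b$ with $\kappa(b)=d/n$, let $a$ be a minimizer, and put $Y=X_{11}-a$. Then
\begin{equation}\label{center}
\E YI_{\{|Y|\le b\}}=0,\qquad\Pr\{|Y|>b\}+b^{-2}\E Y^2I_{\{|Y|\le b\}}=d/n.
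\end{equation}
Indeed, if the first expectation were nonzero, a small shift of $a$ would decrease the minimized quantity. For symmetric $P$, define $\kappa$ with $a=0$ instead of minimizing; then (\ref{center}) holds by symmetry.

Let $P'$ agree with $P_a$ on $\{|w|>b\}$, give the mass $\frac12b^{-2}\E Y^2I_{\{|Y|\le b\}}$ to each of the points $\pm b$, and put the remaining mass at $0$. Then $P'(\R\setminus\{0\})=d/n$. The signed measure $P_a-P'$ is supported in $[-b,b]$, and its moments of orders $0,1,2$ vanish. Its absolute third moment is at most $2b^3d/n$.

Let $F,G$ now correspond to $P_a$ and $nP_a$, and let $F',G'$ correspond to $P'$ and $nP'$. Put $\eta=bd^{3/8}$. The third derivative of $\arg\det(\HH-z\I)$ with respect to one entry is bounded by $C\eta^{-3}$. By Taylor's formula, replacing the distribution $P_a$ of one entry by $P'$ changes the expectation by at most
$$
Cb^3d/(n\eta^3)=Cd^{-1/8}/n.
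$$

For the matrices that are $m$ times larger, the two entry distributions differ by $(P_a-P')/m$. The error per entry is then $m$ times smaller. There are at most $m^2pn$ entries, and we normalize by $mp$. Taking $m=1$ and $m\to\infty$, we obtain
$$
\sup_x|\E F^\eta-\E(F')^\eta|+\sup_x|G^\eta-(G')^\eta|\le Cd^{-1/8}.
$$
By Theorem \ref{thm3} and Lemma \ref{rogozin},
$$
\sup_x|\E F'-G'|\le C(\theta)n^{-1/1000},\qquad\sup_x\big(G'(x+\eta)-G'(x)\big)\le C(\theta)d^{-1/8}.
$$
Apply Lemma \ref{smooth} to the pairs $(\E F,G')$ and $(G,G')$. This gives
$$
\sup_x|\E F(x)-G(x)|\le C(\theta)d^{-1/8}=C(\theta)n^{-1/2000}.
$$
Together with (\ref{fluct}), this proves both theorems.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ATV} M. Ab\'ert, A. Thom, B. Vir\'ag. Benjamini--Schramm convergence and pointwise convergence of the spectral measure. Preprint.
\bibitem{ALY} A. Aggarwal, P. Lopatto, H.-T. Yau. GOE statistics for L\'evy matrices. {\it J. Eur. Math. Soc.} 23 (2021).
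\bibitem{Bai} Z. D. Bai. Convergence rate of expected spectral distributions of large random matrices, I and II. {\it Ann. Probab.} 21 (1993).
\bibitem{BS} Z. D. Bai, J. W. Silverstein. {\it Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer, 2010.
\bibitem{BM} J. Barbier, N. Macris. The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference. {\it Probab. Theory Related Fields} 174 (2019).
\bibitem{BDG} S. Belinschi, A. Dembo, A. Guionnet. Spectral measure of heavy tailed band and covariance random matrices. {\it Comm. Math. Phys.} 289 (2009).
\bibitem{BAG} G. Ben Arous, A. Guionnet. The spectrum of heavy tailed random matrices. {\it Comm. Math. Phys.} 278 (2008).
\bibitem{BGM} F. Benaych-Georges, A. Guionnet, C. Male. Central limit theorems for linear statistics of heavy tailed random matrices. {\it Comm. Math. Phys.} 329 (2014).
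\bibitem{Bor} C. Bordenave. Sparse graphs and their Benjamini--Schramm limits: a spectral tour. arXiv:2510.10299.
\bibitem{BG} C. Bordenave, A. Guionnet. Localization and delocalization of eigenvectors for heavy-tailed random matrices. {\it Probab. Theory Related Fields} 157 (2013).
\bibitem{BL} C. Bordenave, M. Lelarge. Resolvent of large random graphs. {\it Random Structures Algorithms} 37 (2010).
\bibitem{Cha} S. Chatterjee. A generalization of the Lindeberg principle. {\it Ann. Probab.} 34 (2006).
\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. A. Tropp, R. van Handel. A new approach to strong convergence. arXiv:2405.16026.
\bibitem{CEG} A. Coja-Oghlan, A. A. Erg\"ur, P. Gao, S. Hetterich, M. Rolvien. The rank of sparse random matrices. {\it Random Structures Algorithms} 62 (2023).
\bibitem{EH} C. J. Earle, R. S. Hamilton. A fixed point theorem for holomorphic mappings. {\it Proc. Sympos. Pure Math.} 16 (1970).
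\bibitem{EKYY} L. Erd\H os, A. Knowles, H.-T. Yau, J. Yin. Spectral statistics of Erd\H os--R\'enyi graphs I: local semicircle law. {\it Ann. Probab.} 41 (2013).
\bibitem{FL} S. Franz, M. Leone. Replica bounds for optimization problems and diluted spin systems. {\it J. Stat. Phys.} 111 (2003).
\bibitem{GT07} F. G\"otze, A. Tikhomirov. The rate of convergence of spectra of sample covariance matrices. arXiv:0712.3725.
\bibitem{GT14} F. G\"otze, A. Tikhomirov. Rate of convergence of the expected spectral distribution function to the Marchenko--Pastur law. arXiv:1412.6284.
\bibitem{GuT} F. Guerra, F. L. Toninelli. The thermodynamic limit in mean field spin glass models. {\it Comm. Math. Phys.} 230 (2002).
\bibitem{HH} Y. He, J. Huang. The oriented Kesten--McKay law for random regular digraphs. arXiv:2609.05297.
\bibitem{HRS} J. W. Helton, R. Rashid Far, R. Speicher. Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints. {\it Int. Math. Res. Not.} (2007).
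\bibitem{Jung} P. Jung. L\'evy--Khintchine random matrices and the Poisson weighted infinite skeleton tree. {\it Trans. Amer. Math. Soc.} 370 (2018).
\bibitem{KSV} O. Khorunzhy, M. Shcherbina, V. Vengerovsky. Eigenvalue distribution of large weighted random graphs. {\it J. Math. Phys.} 45 (2004).
\bibitem{Kol} A. N. Kolmogorov. Two uniform limit theorems for sums of independent random variables. {\it Theory Probab. Appl.} 1 (1956).
\bibitem{LP} G. Last, M. Penrose. {\it Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Lloyd} P. Lloyd. Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states. {\it J. Phys. C} 2 (1969).
\bibitem{MP} V. A. Marchenko, L. A. Pastur. Distribution of eigenvalues for some sets of random matrices. {\it Math. USSR Sb.} 1 (1967).
\bibitem{Salez} J. Salez. Every totally real algebraic integer is a tree eigenvalue. {\it J. Combin. Theory Ser. B} 111 (2015).
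\end{thebibliography}

\end{document}
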